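\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\fra{{\mathfrak a}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frq{{\mathfrak q}}
\newcommand\db{{\bar{\partial}}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[]{Complex structures on nilmanifolds\\ and on torus bundles with large fibers}
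\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an affine bundle of real $2n$-tori over a projective manifold of complex dimension $m\leq n/2$ can be made into a holomorphic family of complex tori if and only if its vertical vector bundle underlies a holomorphic bundle. As an application, every $2$-step nilmanifold whose dimension is even and at least three times its first Betti number is a complex manifold, and every $2$-step solvable nilmanifold becomes complex after multiplication by a torus. In a wide range of dimensions, the generic nilmanifold covered by these results has no invariant complex structure.
\end{abstract}

\maketitle

\section{Introduction}

Nilmanifolds are one of the main sources of compact complex manifolds with no K\"ahler metric. A nilmanifold is a compact quotient $N=\Gamma\backslash G$ of a simply connected nilpotent Lie group by a lattice, and a complex structure on $N$ is \emph{invariant} if it comes from one on the Lie algebra $\frg$ of $G$. Much work has gone into finding the Lie algebras for which this happens. Salamon \cite{S} showed that $18$ of the $34$ nilpotent Lie algebras of dimension six admit a complex structure. Latorre, Ugarte and Villacampa \cite{LUV} classified those of dimension eight with one-dimensional center. Non-existence results can be found in \cite{BMT}, \cite{GVR} and \cite{GR}. Invariant structures are by now well understood in other respects: the universal cover is always biholomorphic to a complex vector space \cite{HRSTW}, and invariant forms compute the Dolbeault cohomology \cite{HST}.

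Behind these classifications lies a more basic question: \emph{which nilmanifolds are complex manifolds?} The absence of a complex structure on $\frg$ does not answer it. Nilmanifolds are parallelizable, so those of even dimension are almost complex, and Yau's problem \cite[Problem 52]{Y} predicts that in real dimension at least six they should all be complex. However, there are very few general methods for producing an integrable structure on a prescribed closed manifold.

It is known that non-invariant complex structures exist, even on tori. The examples go back to Blanchard \cite{Bl} and Sommese \cite{So}, and they were studied further in \cite{Ca} and \cite{COP}. They are families of complex tori over a curve, obtained by pulling back a twistor family. Over a base of higher dimension two difficulties appear. The equation asking the complex structure of the fiber to vary holomorphically is overdetermined, and the characteristic class of the bundle gives an obstruction in a second cohomology group. For fibers with constant complex structure, this obstruction is the classical condition on holomorphic principal torus bundles \cite{CF}, \cite{Ho}. Our goal is to show that both difficulties disappear once the dimension of the fiber is at least twice that of the base.

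\vskip.2cm

We work with \emph{affine torus bundles} $\pi\colon P\to B$, that is, bundles of tori whose transition functions are affine on the fibers. Their linear parts define a flat real vector bundle on $B$, the \emph{vertical bundle}. When $B$ is a complex manifold, a complex structure on $P$ is \emph{adapted} if $\pi$ is holomorphic and the structure induced on each fiber is translation invariant (see Section~\ref{sec-bundles}). The main result of the paper is the following.

\begin{theorem}\label{main-bundles}
{\textbf{(Complex structures on torus bundles)}}
Let $B$ be a projective manifold of complex dimension $m\geq1$, and let $P\to B$ be an affine torus bundle with fibers of real dimension $2n\geq 4m$. Then $P$ has an adapted complex structure if and only if its vertical bundle is isomorphic, as a smooth real vector bundle, to a holomorphic vector bundle.
\end{theorem}

Nothing is required of the characteristic class of $P$, and the monodromy only matters through the topological type of the vertical bundle. For instance, \emph{every} principal $T^{2n}$-bundle over $B$ with $n\geq 2m$ is a complex manifold. The bound has the correct order of growth, since the statement fails for $n\leq m/2$ (see Proposition~\ref{lower-bound}).

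Recall that $\frg$ is \emph{$2$-step solvable} if $[\frg,\frg]$ is abelian. This includes all nilpotent Lie algebras of step at most $3$, and many of arbitrarily large step.

\begin{theorem}\label{main-nil}
{\textbf{(Complex structures on nilmanifolds)}}
Let $N=\Gamma\backslash G$ be a nilmanifold of dimension $d$ and first Betti number $b$.
\begin{itemize}
\item[(i)] If $\frg$ is $2$-step nilpotent, $d$ is even and $d\geq 3b$, then $N$ admits a complex structure.
\item[(ii)] If $\frg$ is $2$-step solvable, $d$ and $b$ are even and $d\geq 3b$, then $N$ admits a complex structure.
\item[(iii)] If $\frg$ is $2$-step solvable, then $N\times T^l$ admits a complex structure for every $l\geq1$ such that $d+l$ is even and $d+l\geq 3b+3$.
\end{itemize}
\end{theorem}

In the $2$-step nilpotent case, $\dim[\frg,\frg]=d-b$ takes values up to $b(b-1)/2$, and the inequality in (i) excludes fewer than $2b$ of them. A similar result holds for solvmanifolds (see Proposition~\ref{solv}). These statements are out of reach of invariant structures. In Theorem~\ref{generic} we show that, for even $b\geq14$ and even $d$ with $3b\leq d\leq \frac14 b(b+2)-6$, the generic $2$-step nilpotent Lie algebra has no complex structure, even after adding an abelian factor. All the corresponding nilmanifolds are nevertheless complex.

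\vskip.2cm

Our method has two steps. In Section~\ref{sec-bundles} we reduce the problem to finding a holomorphic subbundle of the complexified vertical bundle with two properties, an open one and a cohomological one. This reduction is essentially classical. In Section~\ref{sec-existence} we construct the subbundle. We start from the standard embedding of a Grassmannian into the space of orthogonal complex structures, and we deform it so that the quotient map factors through a sum of positive line bundles. This removes the cohomological obstruction, and it also lets us replace smooth data by holomorphic data. For the latter we use the idea, due to Donaldson \cite{Do} and developed in \cite{Au} and \cite{MPS}, of sections of a high power of a line bundle that are non-degenerate uniformly in the power. We only need a simple case of that theory, and we include a proof.

Theorem~\ref{main-nil} is proved in Section~\ref{sec-nil}, and in Section~\ref{sec-invariant} we compare the new structures with the invariant ones. Our results do not decide the question for nilmanifolds of derived length at least three, nor for those whose first Betti number is large compared with the dimension.

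\section{Complex structures on torus bundles}\label{sec-bundles}

\noindent This section fixes the terminology and gives a criterion for the existence of adapted complex structures. All base manifolds are compact and connected, and $T^r=\R^r/\Z^r$.

\begin{definition}
An \emph{affine torus bundle} is a smooth fiber bundle $\pi\colon P\to B$ with fiber $T^r$, together with an atlas whose transition functions have the form
$$
(x,y)\longmapsto (x,\,g(x)\,y+\tau(x)),
$$
where $g$ is locally constant with values in ${\rm GL}(r,\Z)$ and $\tau$ is smooth with values in $T^r$.
\end{definition}

The matrices $g$ define a local system of lattices $\Lambda$ on $B$. The \emph{vertical bundle} of $P$ is the flat real vector bundle $M=\Lambda\otimes\R$. The bundle of groups $M/\Lambda$ acts simply transitively on the fibers of $P$, and we write this action additively. For a principal torus bundle, $M$ is trivial as a flat bundle.

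Take a good open cover $\{U_i\}$ of $B$ and smooth sections $p_i\colon U_i\to P$. There are smooth sections $\tau_{ij}$ of $M$ over $U_i\cap U_j$ such that
\begin{equation}\label{cocycle}
p_j=p_i+\tau_{ij}.
\end{equation}
The \v{C}ech coboundary $\delta\tau$ takes values in $\Lambda$. Its class $c(P)\in H^2(B,\Lambda)$ is independent of the choices, and it is the \emph{characteristic class} of $P$.

From now on, $B$ is a complex manifold and $r=2n$. The complexification $M_\C$ is a holomorphic vector bundle, whose flat local sections are holomorphic. The vectors of $M\subset M_\C$ will be called \emph{real}.

\begin{definition}
A complex structure on $P$ is \emph{adapted} if $\pi$ is holomorphic and the complex structure induced on each fiber is invariant under translations.
\end{definition}

\begin{proposition}\label{criterion}
The bundle $P$ has an adapted complex structure if and only if there is a holomorphic subbundle $\cF\subset M_\C$ of rank $n$ such that, for $V=M_\C/\cF$:
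\begin{itemize}
\item[(a)] no fiber of $\cF$ contains a non-zero real vector;
\item[(b)] the image of $c(P)$ in $H^2(B,V)$ is zero.
\end{itemize}
In this case $M\cong V$ as real vector bundles, and the canonical bundle of $P$ is $K_P\cong\pi^*(K_B\otimes\det V^*)$.
\end{proposition}

\begin{proof}
Suppose that $\cF$ is given. By (a), the projection $M\to V$ is an isomorphism of real bundles, and we use it to identify them. The local sections of $\Lambda$ are holomorphic in $V$. Hence $V/\Lambda=M/\Lambda$ is a complex manifold, on which the local holomorphic sections of $V$ act holomorphically by translation.

By (b), after refining the cover, there is a cochain $(h_{ij})$ of holomorphic sections of $V$ with $\delta h=\delta\tau$. Then $\tau-h$ is a cocycle of smooth sections of $V$, so $\tau_{ij}-h_{ij}=u_j-u_i$ for some smooth sections $u_i$. The sections $p_i'=p_i-u_i$ of $P$ satisfy $p_j'=p_i'+h_{ij}$. Therefore the charts
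$$
(V/\Lambda)|_{U_i}\longrightarrow P|_{U_i},\qquad y\longmapsto p_i'+y,
$$
have holomorphic transition functions, and they define an adapted complex structure. The transition functions are translations, so the relative tangent bundle is $\pi^*V$. This gives the formula for $K_P$.

Conversely, suppose that $P$ has an adapted structure. On each fiber, the holomorphic vector fields are the translation fields. By Grauert's direct image theorem, they form a holomorphic vector bundle $V=\pi_*T_{P/B}$ of rank $n$, which is identified with $M$ as a real bundle. The time-one flows define a holomorphic action of $V$ on $P$, and it is the action of $M$ by translations. If $p$ is a local holomorphic section of $\pi$, the map $v\mapsto p+v$ is a local biholomorphism from $V$ to $P$, and $\Lambda$ is the inverse image of the graph of $p$. So the local sections of $\Lambda$ are holomorphic in $V$. Thus the complex linear extension $M_\C\to V$ is holomorphic, and its kernel $\cF$ satisfies (a). Finally, if the $p_i$ in \eqref{cocycle} are chosen holomorphic, then the $\tau_{ij}$ are holomorphic sections of $V$. This gives (b).
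\end{proof}

\begin{remark}
When $P$ is principal and $\cF$ is constant, condition (b) is the usual condition for $P$ to be a holomorphic principal bundle \cite{CF,Ho}. In the examples of Blanchard and Sommese \cite{Bl,So}, the base is a curve, so (b) is void, and $V$ is the sum of two copies of a positive line bundle.
\end{remark}

\section{Existence of adapted complex structures}\label{sec-existence}

\noindent By Proposition~\ref{criterion}, the condition in Theorem~\ref{main-bundles} is necessary. Its sufficiency is contained in the following more precise statement.

\begin{theorem}\label{existence}
Let $B$ be a projective manifold of dimension $m\geq1$ with an ample line bundle $L$. Let $P\to B$ be an affine torus bundle whose vertical bundle is isomorphic, as a real bundle, to a holomorphic bundle $W$ of rank $n\geq 2m$. Then, for every sufficiently large $k$, there is an adapted complex structure on $P$ with
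$$
K_P^{-1}\cong \pi^*\big(L^{2k(n+m)}\otimes\det W\otimes K_B^{-1}\big).
$$
\end{theorem}

The proof occupies Sections~\ref{sub-linear} to~\ref{sub-proof}. We first describe the subbundle $\cF$ at one point, and we then realize this description holomorphically. Throughout, we put
$$
p=n+m .
$$

\subsection{The linear model}\label{sub-linear}

In this subsection, $W$ and $A$ are Hermitian vector spaces of dimensions $n$ and $p$. For $w\in W$, let $w^\flat=\langle\,\cdot\,,w\rangle\in W^*$. The real linear map $w\mapsto(w,w^\flat)$ extends to a complex linear isomorphism
\begin{equation}\label{real-structure}
W\otimes_\R\C\;\cong\; W\oplus W^* .
\end{equation}
So the real vectors of $W\oplus W^*$ are the pairs $(w,w^\flat)$.

\begin{notation}\label{notation-Phi}
We write a complex linear map $\Phi\colon W\oplus W^*\to A$ as $\Phi(w,\xi)=e(w)+j(\xi)$, and we denote transposes by a superscript $T$. We set
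$$
s(\Phi)=\min\Big\{\min_{|\xi|=1}|j(\xi)|,\ \min_{|\alpha|=1}|\Phi^T(\alpha)|\Big\},
$$
where $\xi\in W^*$ and $\alpha\in A^*$. Thus $s(\Phi)>0$ if and only if $j$ is injective and $\Phi$ is surjective. For $\eta>0$, we say that $\Phi$ is \emph{$\eta$-regular} if $s(\Phi)\geq\eta$ and $\|\Phi\|\leq \eta^{-1}$. We also consider the maps
$$
\Phi_t\colon W\oplus W^*\to A,\quad \Phi_t(w,\xi)=t\,e(w)+j(\xi),
\qquad\quad
\Psi\colon A^*\to W\oplus W^*,\quad \Psi(\alpha)=(0,e^T\alpha).
$$
\end{notation}

\begin{lemma}\label{linear}
There are $t,\varepsilon>0$, depending only on $n$, $p$ and $\eta$, with the following property. Let $\Phi$ be $\eta$-regular, and let $\Phi'$, $\Psi'$ be complex linear maps with $\|\Phi'-\Phi_t\|\leq\varepsilon$ and $\|\Psi'-\Psi\|\leq\varepsilon$. Then $\Phi'$ is surjective, and the map
$$
\ker\Phi'\oplus\ker j^T\longrightarrow W\oplus W^*,\qquad (v,\alpha)\longmapsto v+\Psi'(\alpha),
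$$
is injective. Its image has dimension $n$ and contains no non-zero real vector.
\end{lemma}

\begin{proof}
Let $j\colon W^*\to A$ be injective, let $S\subset W\oplus W^*$ be a complex subspace of dimension $2n-p$, and let $\Theta\colon A^*\to W\oplus W^*$ be complex linear. We call the triple $(j,S,\Theta)$ \emph{good} if the real linear map
$$
S\oplus\ker j^T\oplus W\longrightarrow W\oplus W^*,\qquad (v,\alpha,w)\longmapsto v+\Theta(\alpha)+(w,w^\flat),
$$
is injective. Both sides have real dimension $4n$, and being good is an open condition. We must show that $\Phi'$ is surjective and that $(j,\ker\Phi',\Psi')$ is good.

For an $\eta$-regular $\Phi$ and $t\in[0,1]$, define
$$
S_t=\{(w,t\,\xi)\mid (w,\xi)\in\ker\Phi\}.
$$
Since $j$ is injective, $\ker\Phi$ projects injectively to $W$. Hence $S_t$ has dimension $2n-p$ for all $t$, including $t=0$, and it depends continuously on $(\Phi,t)$. For $t>0$, the map $\Phi_t$ is surjective and $\ker\Phi_t=S_t$.

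We claim that $(j,S_0,\Psi)$ is good. We have $S_0=W_0\oplus0$, where $W_0=e^{-1}(\im j)$. If $\alpha\in\ker j^T$, then $\alpha$ vanishes on $\im j$, so $e^T\alpha$ vanishes on $W_0$. Suppose that
$$
(w_0,0)+(0,e^T\alpha)+(w,w^\flat)=0,\qquad w_0\in W_0,\quad \alpha\in\ker j^T.
$$
Then $w\in W_0$ and $w^\flat$ vanishes on $W_0$, so $|w|^2=0$. It follows that $w_0=0$ and $e^T\alpha=0$. Hence $\Phi^T\alpha=0$, and $\alpha=0$. This proves the claim.

The set of $\eta$-regular maps is compact. So there is a single $t>0$ such that $(j,S_t,\Psi)$ is good for all of them, and we fix this $t$. Surjectivity is an open condition, and the kernel of a surjective map depends continuously on the map. Using compactness once more, we obtain $\varepsilon$.
\end{proof}

\subsection{Approximation by holomorphic sections}\label{sub-approx}

We fix a Hermitian metric on $L$ with positive curvature, and we endow $B$ with the corresponding K\"ahler metric and distance $d$. Holomorphic Hermitian bundles carry their Chern connections. The letter $C$ denotes a positive constant that may change from line to line and that does not depend on $k$ or on the points of $B$.

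Let $E$ be a holomorphic Hermitian bundle on $B$. By compactness, there is $r_0>0$ such that, on the ball of radius $r_0$ about any $y\in B$, we have holomorphic coordinates and a holomorphic frame of $E$ that are uniformly comparable to unitary ones, with uniformly bounded first derivatives. On the same ball there is a holomorphic frame $\ell_y$ of $L$ with
\begin{equation}\label{frame}
\exp\big(-C\,d(x,y)^2\big)\leq|\ell_y(x)|\leq \exp\big(-d(x,y)^2/C\big),\qquad |\nabla\ell_y(x)|\leq C\,d(x,y)\,|\ell_y(x)| .
\end{equation}
It is obtained by removing the pluriharmonic part from the second order Taylor polynomial at $y$ of a local weight of $L$.

The next estimate is of a well-known type (compare \cite{Ch}, \cite{De} and \cite{Do}).

\begin{lemma}\label{sup-estimate}
For all large $k$ and every smooth section $\sigma$ of $E\otimes L^k$, there is a holomorphic section $\sigma'$ with
$$
\sup|\sigma-\sigma'|\leq C\,k^{-1/2}\sup|\db\sigma| .
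$$
\end{lemma}

\begin{proof}
Let $D=\db+\db^*$, and write $\|\cdot\|_2$ for $L^2$ norms. For large $k$, the Bochner--Kodaira--Nakano inequality gives
\begin{equation}\label{nakano}
\sqrt k\,\|v\|_2\leq C\,\|Dv\|_2
\end{equation}
for all $(0,1)$-forms $v$ with values in $E\otimes L^k$ (see \cite[Section 1.5]{MM}). By density, this also holds for Lipschitz forms. In particular, $D^2$ is invertible on $(0,1)$-forms. Put $f=\db\sigma$ and solve $D^2v=f$. Since $\db f=0$, we have $\db v=0$. So $u=\db^*v=Dv$ satisfies $\db u=f$, and $\sigma'=\sigma-u$ is holomorphic. It remains to estimate $u$ at an arbitrary point $y$.

Consider the weight $h=\exp(-\lambda\sqrt k\,d(y,\cdot))$, where $\lambda>0$. It satisfies $|dh|\leq\lambda\sqrt k\,h$ almost everywhere. We apply \eqref{nakano} to $hv$, and we expand the identity $\langle f,h^2v\rangle=\langle u,\db^*(h^2v)\rangle$. This gives
\begin{align*}
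\sqrt k\,\|hv\|_2&\leq C\,\|hu\|_2+C\lambda\sqrt k\,\|hv\|_2,\\
\|hu\|_2^2&\leq\|hf\|_2\,\|hv\|_2+C\lambda\sqrt k\,\|hu\|_2\,\|hv\|_2,
\end{align*}
with $C$ independent of $\lambda$. We fix $\lambda$ small, independently of $k$. The first inequality yields $\sqrt k\,\|hv\|_2\leq C\|hu\|_2$, and then the second one yields
$$
\|hu\|_2\leq C\,k^{-1/2}\|hf\|_2\leq C\,k^{-(m+1)/2}\sup|f|,
$$
because $\int_B h^2\leq Ck^{-m}$.

A smooth function $\varphi$ on the unit ball of $\C^m$ satisfies $|\varphi(0)|\leq C(\|\varphi\|_2+\sup|\db\varphi|)$. This follows from the Bochner--Martinelli formula applied to the product of $\varphi$ with a cutoff function. On the ball of radius $k^{-1/2}$ about $y$, both $h$ and $|\ell_y^k|$ lie between $C^{-1}$ and $1$. After rescaling, we obtain
$$
|u(y)|\leq C\big(k^{m/2}\|hu\|_2+k^{-1/2}\sup|f|\big)\leq C\,k^{-1/2}\sup|f| . \qedhere
$$
\end{proof}

\subsection{Uniformly regular morphisms}\label{sub-regular}

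Let now $W$ be a holomorphic Hermitian bundle of rank $n$ on $B$, and put
$$
A_k=\C^p\otimes L^k .
$$
A dimension count shows that, if $n\geq 2m$ and $k$ is large, a generic holomorphic morphism $\Phi\colon W\oplus W^*\to A_k$ has $s(\Phi)>0$ everywhere. We need a bound that is uniform in $k$. Results of this kind are proved in \cite{Au,Do,MPS}. In our case a short probabilistic argument is enough.

We use the Lov\'asz local lemma in the following form \cite[Corollary 5.1.2]{AS}. Consider finitely many events, each of probability at most $q$. Suppose that each of them is mutually independent of the family formed by all the others except at most $\Delta$. If $3q(\Delta+1)\leq1$, then with positive probability none of them occurs.

\begin{proposition}\label{regular}
If $n\geq 2m$, there is $\eta>0$ such that, for all large $k$, some holomorphic morphism $\Phi\colon W\oplus W^*\to A_k$ is $\eta$-regular at every point of $B$.
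\end{proposition}

\begin{proof}
We take $E=\Hom(W\oplus W^*,\C^p)$ in Section~\ref{sub-approx}, so that $\Phi$ is a section of $E\otimes L^k$. Below, $\delta\in(0,\frac12)$ is a parameter, and the constants $C$ do not depend on it.

\smallskip
\noindent\emph{Peak sections.} For $y\in B$, let $\chi_y$ be a cutoff function supported in the ball of radius $r_0$ about $y$, equal to $1$ on the ball of radius $r_0/2$, and with $|d\chi_y|\leq C$. By means of the local frame of $E$, a vector $a\in\C^{2np}$ defines a smooth global section $\sigma_y(a)=\chi_y\,a\otimes\ell_y^k$. For $|a|\leq1$, it follows from \eqref{frame} that
\begin{equation}\label{peak}
|\sigma_y(a)|+k^{-1/2}|\nabla\sigma_y(a)|\leq C\exp\big(-k\,d(y,\cdot)^2/C\big),\qquad |\db\sigma_y(a)|\leq C\exp(-k/C).
\end{equation}
Let $B_y$ be the closed ball of radius $k^{-1/2}$ about $y$. For $k$ large and $x\in B_y$, the map $a\mapsto\sigma_y(a)(x)$ is a linear isomorphism onto the fiber of $E\otimes L^k$, and its inverse has norm at most $C$.

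\smallskip
\noindent\emph{A random section.} Let $Y\subset B$ be a maximal $k^{-1/2}$-separated set. The balls $B_y$, for $y\in Y$, cover $B$. For $R\geq1$, any ball of radius $Rk^{-1/2}$ contains at most $CR^{2m}$ points of $Y$. Choose vectors $a_y$, for $y\in Y$, independently and uniformly in the unit ball of $\C^{2np}$, and put
$$
\widetilde\Phi=\sum_{z\in Y}\sigma_z(a_z),\qquad\quad
\Phi^{(y)}=\sum_{z\in Y,\ d(y,z)\leq Rk^{-1/2}}\sigma_z(a_z).
$$
By \eqref{peak}, all these sections are bounded by $C$, and their covariant derivatives are bounded by $C\sqrt k$. Moreover, $|\widetilde\Phi-\Phi^{(y)}|\leq C\exp(-R^2/C)$ on $B_y$. We choose $R$, with $1\leq R\leq C\sqrt{\log(1/\delta)}$, so that this difference is at most $\delta$.

For $y\in Y$, let $\mathcal E_y$ be the event that $s(\Phi^{(y)})<3\delta$ at some point of $B_y$. It only involves the vectors $a_z$ with $d(y,z)\leq Rk^{-1/2}$. So it is mutually independent of all the other events except at most
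$$
\Delta\leq CR^{2m}\leq C\log(1/\delta)^m .
$$

\smallskip
\noindent\emph{The probability of $\mathcal E_y$.} We first make a remark on matrices. Let $\mu\geq\nu$. The complex $\mu\times\nu$ matrices $X$ with $\|X\|\leq C$ and $\min_{|v|=1}|Xv|\leq C\delta$ form a set of volume at most
\begin{equation}\label{volume}
C\,\delta^{2(\mu-\nu+1)} .
\end{equation}
Indeed, $\mathbb{CP}^{\nu-1}$ has a $\delta$-net with at most $C\delta^{-2(\nu-1)}$ points. Each such $X$ satisfies $|Xv|\leq C\delta$ for a unit vector $v$ representing a point of the net. For fixed $v$, this condition defines a set of volume at most $C\delta^{2\mu}$ in the ball $\|X\|\leq C$.

Fix $x\in B_y$. Conditionally on the vectors $a_z$ with $z\neq y$, the random matrix $\Phi^{(y)}(x)$ has a density bounded by $C$, supported in a ball of radius $C$. We apply \eqref{volume} to its $j$-component, with $(\mu,\nu)=(p,n)$, and to its transpose, with $(\mu,\nu)=(2n,p)$. Since
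$$
p-n+1=m+1,\qquad 2n-p+1=n-m+1\geq m+1,
$$
the probability that $s(\Phi^{(y)}(x))\leq C\delta$ is at most $C\delta^{2m+2}$.

The function $s$ is $1$-Lipschitz for the operator norm, and it is preserved by parallel transport. Hence $s(\Phi^{(y)})$ is a $C\sqrt k$-Lipschitz function on $B$. The ball $B_y$ has a $\delta k^{-1/2}$-net with at most $C\delta^{-2m}$ points, and if $\mathcal E_y$ occurs then $s(\Phi^{(y)})\leq C\delta$ at one of them. Therefore $\mathcal E_y$ has probability at most $q=C\delta^2$.

\smallskip
\noindent\emph{Conclusion.} We fix $\delta$, independently of $k$, so small that $3q(\Delta+1)\leq1$. By the local lemma, the $a_y$ can be chosen so that no $\mathcal E_y$ occurs. Then $s(\widetilde\Phi)\geq2\delta$ on all of $B$. By \eqref{peak}, we also have $|\db\widetilde\Phi|\leq Ck^m\exp(-k/C)$. For large $k$, Lemma~\ref{sup-estimate} provides a holomorphic $\Phi$ with $\|\Phi-\widetilde\Phi\|\leq\delta$ at every point. It satisfies $s(\Phi)\geq\delta$ and $\|\Phi\|\leq C$, so we may take $\eta=\min\{\delta,C^{-1}\}$.
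\end{proof}

\subsection{Proof of Theorem~\ref{existence}}\label{sub-proof}

Choose a Hermitian metric on $W$. The real isomorphism $M\cong W$ and \eqref{real-structure} give an isomorphism of smooth complex bundles
$$
\theta\colon M_\C\longrightarrow W\oplus W^*
$$
that matches the real vectors on both sides. In general, $\theta$ is not holomorphic. We give $M_\C$ the metric for which $\theta$ is an isometry.

We take $\eta$ from Proposition~\ref{regular}, and then $t$ and $\varepsilon$ from Lemma~\ref{linear}. These three numbers are independent of $k$. For large $k$, let $\Phi\colon W\oplus W^*\to A_k$ be holomorphic and $\eta$-regular. The associated morphisms $j$, $\Phi_t$ and $\Psi$ of Notation~\ref{notation-Phi} are holomorphic and bounded independently of $k$. Consider
$$
\Phi_t\circ\theta\in C^\infty\big(\Hom(M_\C,\C^p)\otimes L^k\big),\qquad
\theta^{-1}\circ\Psi\in C^\infty\big(\Hom((\C^p)^*,M_\C)\otimes L^k\big).
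$$
Both are sections of a fixed bundle twisted by the \emph{positive} power $L^k$. When we apply $\db$ to them, only $\theta$ or $\theta^{-1}$ is differentiated, so the result is bounded independently of $k$. By Lemma~\ref{sup-estimate}, they are within $Ck^{-1/2}$ of holomorphic morphisms
$$
\Phi'\colon M_\C\longrightarrow A_k,\qquad \Psi'\colon A_k^*\longrightarrow M_\C .
$$
For large $k$ this distance is at most $\varepsilon$, and Lemma~\ref{linear} applies at every point of $B$.

Thus $\Phi'$ is surjective. So is $j^T\colon A_k^*\to W$, because $j$ is injective. Their kernels are therefore holomorphic subbundles, of ranks $n-m$ and $m$. By Lemma~\ref{linear},
$$
\cF=\ker\Phi'\oplus\Psi'(\ker j^T)\subset M_\C
$$
is a holomorphic subbundle of rank $n$ that satisfies condition (a) of Proposition~\ref{criterion}.

Since $\cF$ contains $\ker\Phi'$, the projection onto $V=M_\C/\cF$ factors as
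$$
M_\C\xrightarrow{\ \Phi'\ }A_k\longrightarrow V .
$$
By Serre's vanishing theorem, $H^2(B,A_k)=0$ for large $k$. Hence the whole map $H^2(B,\Lambda)\to H^2(B,V)$ is zero, and condition (b) holds. We conclude that $P$ has an adapted complex structure.

Finally, we have exact sequences of holomorphic bundles
$$
0\to\ker j^T\to A_k\to V\to0,\qquad\quad 0\to\ker j^T\to A_k^*\to W\to0,
$$
where the first injection is $\Phi'\circ\Psi'$. They give $\det V\cong L^{2kp}\otimes\det W$, and the formula for $K_P$ follows from Proposition~\ref{criterion}. This completes the proofs of Theorems~\ref{existence} and~\ref{main-bundles}. \qed

\begin{remark}
For a principal bundle the construction is purely algebraic. We may take $W$ trivial, with a constant metric, so that $\theta$ is holomorphic and no approximation is needed. Let $L$ be very ample with $H^2(B,L)=0$, and let $\Phi$ be a generic $p\times 2n$ matrix of sections of $L$. Then $\cF=\ker\Phi_t\oplus\Psi(\ker j^T)$ has the required properties for every small $t>0$. Its limit at $t=0$ is the family of orthogonal complex structures $W_0\oplus W_0^\perp$, where $W_0^\perp\subset W^*$ is the annihilator of $W_0$.
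\end{remark}

\subsection{The size of the fiber}

We do not know the best constant in the inequality $n\geq2m$. The next result shows that a linear bound is needed.

\begin{proposition}\label{lower-bound}
Let $B$ be an abelian variety of dimension $m$, and let $1\leq n\leq m/2$. There is a principal $T^{2n}$-bundle over $B$ with no adapted complex structure.
\end{proposition}

\begin{proof}
The map $H^2(B,\R)\to H^2(B,\cO)=\bigwedge^2H^1(B,\cO)$ is surjective, and $2n\leq m$. So the real classes whose image has non-zero $n$-th power form a non-empty open cone, which contains an integral class $c$. Represent the image of $c$ by a $\db$-closed $(0,2)$-form $\gamma$. Let $P$ be the product of $T^{2n-1}$ with the circle bundle of Euler class $c$.

Suppose that $P$ has an adapted structure, and let $V$ be as in Proposition~\ref{criterion}. The generator of the circle action gives a nowhere vanishing holomorphic section $\sigma$ of $V$. Condition (b) says that $\gamma\otimes\sigma=\db\beta$ for some $V$-valued $(0,1)$-form $\beta$. Choose a smooth section $\varphi$ of $V^*$ with $\varphi(\sigma)=1$. Then
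$$
\gamma=\db\big(\varphi(\beta)\big)-\db\varphi\wedge\beta .
$$
Since $(\db\varphi)(\sigma)=0$, the form $\db\varphi\wedge\beta$ is at each point a sum of $n-1$ products of two $(0,1)$-forms. Its $n$-th power vanishes, so $[\gamma]^n=0$. This contradicts the choice of $c$.
\end{proof}

\section{Complex structures on nilmanifolds and solvmanifolds}\label{sec-nil}

\noindent We now apply Theorem~\ref{existence} to compact quotients of Lie groups. Abelian ideals preserved by an invariant complex structure are studied in \cite[Section 5]{LUV}. Here we keep the abelian ideal and give up the invariance.

\begin{proposition}\label{solv}
Let $G$ be a simply connected solvable Lie group with a lattice $\Gamma$. Let $H$ be a closed connected abelian subgroup containing $[G,G]$, such that $\Gamma\cap H$ is a lattice in $H$. Suppose that
$$
\dim G/H=2m\geq2,\qquad \dim H=2n\geq4m .
$$
Then $X=\Gamma\backslash G$ admits a complex structure. More precisely, give the torus $B=\Gamma H\backslash G$ any structure of abelian variety, and let $L$ be an ample line bundle on it. For every large $k$, there is a complex structure on $X$ such that the projection $\pi\colon X\to B$ is holomorphic and $K_X^{-1}\cong\pi^*L^{2k(n+m)}$.
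\end{proposition}

\begin{proof}
The subgroup $H$ is normal, and both $H$ and $G/H$ are vector groups. Since $\Gamma\cap H$ is cocompact in $H$, the image of $\Gamma$ in $G/H$ is a lattice (see \cite[Chapter I]{Ra}). So $B$ is a torus of dimension $2m$.

A local lift $x\mapsto g(x)\in G$ of the points of $B$ gives a trivialization $(x,y)\mapsto\Gamma\,y\,g(x)$ of $\pi$, with $y\in(\Gamma\cap H)\backslash H$. Any other lift is locally of the form $\gamma\,\tau(x)\,g(x)$, where $\gamma\in\Gamma$ is constant and $\tau$ is smooth with values in $H$. The transition function is then $y\mapsto(\gamma^{-1}y\gamma)\,\tau(x)$. Hence $\pi$ is an affine torus bundle.

The left invariant vector fields tangent to $H$ descend to $X$ and frame the tangent bundle along the fibers. Since $H$ is abelian, they are translation invariant on each fiber. So the vertical bundle is smoothly trivial, and Theorem~\ref{existence} applies with $W=\cO^n$.
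\end{proof}

By a theorem of Mostow \cite{Mo}, a lattice in $G$ meets the nilradical in a lattice. Since the nilradical contains $[G,G]$, we obtain:

\begin{corollary}
Let $X=\Gamma\backslash G$ be an even-dimensional solvmanifold, with $G$ simply connected and $\Gamma$ a lattice. If the nilradical of $G$ is abelian and its codimension is even and at most $\frac13\dim X$, then $X$ admits a complex structure.
\end{corollary}

For the nilpotent case we recall some standard facts (see \cite[Chapter II]{Ra} and \cite{No}). A nilpotent Lie group has a lattice if and only if its Lie algebra has a rational structure. A lattice $\Gamma$ determines such a structure, for which $[\frg,\frg]$ is rational, and $\Gamma\cap\exp\fra$ is a lattice in $\exp\fra$ for every rational ideal $\fra$. Moreover, $b=\dim\frg/[\frg,\frg]$.

\begin{proof}[Proof of Theorem~\ref{main-nil}]
In each case we apply Proposition~\ref{solv} to $H=\exp\fra$, for a suitable rational abelian ideal $\fra$ containing the derived algebra.

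Suppose that $d$ and $b$ are even and $d\geq3b$, and take $\fra=[\frg,\frg]$. Then $2m=b$ and $2n=d-b\geq2b=4m$. This proves (ii), and also (i) when $b$ is even.

If $\frg$ is $2$-step nilpotent and $b$ is odd, then $b\geq3$. We take $\fra=[\frg,\frg]\oplus\R v$, where $v$ is any rational vector outside $[\frg,\frg]$. This ideal is abelian because $[\frg,\frg]$ is central. Now $2m=b-1$ and $2n=d-b+1\geq4m$, which completes the proof of (i).

For (iii) we consider the Lie algebra $\frg\times\R^l$. We take $\fra=[\frg,\frg]\times\R^l$ if $b$ is even, and $\fra=[\frg,\frg]\times\R^{l-1}$ if $b$ is odd. In both cases the codimension of $\fra$ is an even number $2m\leq b+1$. Its dimension $d+l-2m$ is even and at least $2b+2\geq4m$.
\end{proof}

\section{Comparison with invariant complex structures}\label{sec-invariant}

\noindent In this last section we show that the structures of Theorem~\ref{main-nil} are never invariant, and that in many cases the nilmanifold has no invariant complex structure at all.

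\begin{proposition}
In each case of Theorem~\ref{main-nil}, the manifold has infinitely many pairwise non-biholomorphic complex structures of Kodaira dimension $-\infty$. None of them is biholomorphic to a nilmanifold with an invariant complex structure.
\end{proposition}

\begin{proof}
We use the structures of Proposition~\ref{solv}. The fibers of $\pi$ are compact and connected, so
$$
H^0(X,K_X^{-r})=H^0\big(B,L^{2rk(n+m)}\big)\qquad\text{for all } r\in\Z .
$$
This space is zero for $r<0$. For $r=1$, its dimension tends to infinity with $k$. On the other hand, a nilmanifold with an invariant complex structure has trivial canonical bundle \cite{BDV,CG}.
\end{proof}

\begin{remark}
If $\pi^*c_1(L)\neq0$ in $H^2(X,\R)$, then the divisibility of $c_1(X)=2k(n+m)\,\pi^*c_1(L)$ modulo torsion is proportional to $k$. In this case, different values of $k$ give structures that are not deformation equivalent.
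\end{remark}

A linear map $\beta\colon\bigwedge^2\R^{2m}\to\R^{2h}$ defines a $2$-step nilpotent Lie algebra $\frg_\beta=\R^{2m}\oplus\R^{2h}$, in which the second summand is central and $\beta$ is the bracket on the first one. If $\beta$ is surjective and rational, then $\frg_\beta$ is the Lie algebra of a nilmanifold with $b=2m$ and $d=2m+2h$. The non-existence part of the next theorem is a simple dimension count. We refer to \cite{BMT} for a study of the existence of complex structures on $2$-step nilpotent Lie algebras.

\begin{theorem}\label{generic}
Let $m\geq7$ and $2m\leq h\leq\binom m2-3$. There is a non-empty Zariski open set $\mathcal U$ of surjective maps $\beta\colon\bigwedge^2\R^{2m}\to\R^{2h}$ such that, for $\beta\in\mathcal U$:
\begin{itemize}
\item[(i)] the Lie algebra $\frg_\beta\times\R^l$ has no complex structure, for any $l\geq0$;
\item[(ii)] every nilmanifold with Lie algebra $\frg_\beta$ is a complex manifold.
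\end{itemize}
Such nilmanifolds exist for all rational $\beta\in\mathcal U$.
\end{theorem}

\begin{proof}
Part (ii) follows from Theorem~\ref{main-nil}, since $d=2m+2h\geq6m=3b$.

For (i), suppose that $\frg_\beta\times\R^l$ has a complex structure. Its $(1,0)$-space is a subalgebra $\frq$, and the complexified Lie algebra is $\frq\oplus\bar\frq$. The projection $U'$ of $\frq$ to $\C^{2m}$ satisfies $U'+\overline{U'}=\C^{2m}$, so $\dim U'\geq m$. Moreover,
$$
\beta\big(\textstyle\bigwedge^2U'\big)=[\frq,\frq]\subset\frq\cap\C^{2h}.
$$
The last space meets its conjugate trivially, so its dimension is at most $h$. Hence $\beta$ belongs to the set $\mathcal Z$ of complex linear maps $\bigwedge^2\C^{2m}\to\C^{2h}$ whose restriction to $\bigwedge^2U$ has rank at most $h$ for some $m$-dimensional subspace $U\subset\C^{2m}$.

The set $\mathcal Z$ is Zariski closed, because the Grassmannian of the subspaces $U$ is projective. Put $\mu=\binom m2$. For fixed $U$, the rank condition has codimension $h(\mu-h)$, and the Grassmannian has dimension $m^2$. Since $3\leq h\leq\mu-3$ and $m\geq7$, we have
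$$
h(\mu-h)\geq3(\mu-3)>m^2 .
$$
So $\mathcal Z$ is a proper subset. As $2h<\binom{2m}{2}$, the real surjective maps outside $\mathcal Z$ form a non-empty Zariski open set $\mathcal U$, in which the rational maps are dense.
\end{proof}

The first case of Theorem~\ref{generic} is $b=14$ and $d=42$. We do not know whether a $2$-step nilmanifold of even dimension $d\geq6$ with $d<3b$ is always complex, nor whether part (iii) of Theorem~\ref{main-nil} holds for all nilmanifolds.

\end{document}
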